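# Discrete choice estimation without knowledge of agents' information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents often choose before they know their payoffs, and researchers rarely know what information they use. Dickstein and Morales (2018) showed that moment inequalities bound the parameters of such models when only part of the information set is observed. This paper derives the sharp identified set, for any number of alternatives and any shock distribution with a positive density. For binary logit and probit, we show that the inequalities in current use are not sharp: they can leave a set with nonempty interior when the model is point identified. We give the identified set in closed form when the payoff takes two values, and prove that in general no finitely parametrized list of elementary moment inequalities is sharp. We also derive sharp bounds on counterfactual choice probabilities and expected surplus.

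## 1 Introduction

Many discrete choices are made under uncertainty. Firms enter export markets before they learn their revenue, and workers migrate before they learn their wage. These choices depend on expected payoffs, whereas the data record realized ones.

The traditional remedy is to specify the agent's information set and compute the implied expectation (Manski, 1991). A wrong specification generally biases the estimates. Dickstein and Morales (2018), henceforth DM, assume only that expectations are rational and that certain observed variables are known to the agent. They derive moment inequalities from these assumptions, and later work has added others. All these inequalities hold at the true parameter. To our knowledge, it has remained open whether they exhaust the content of the model and, if not, what the identified set is.

This paper answers both questions by adapting the approach of Bugni, Horowitz and Zhang (2026), henceforth BHZ, to demand estimation with a missing outside share. BHZ let the missing variable depend freely on the data, collect the residuals it can produce in a random set, and use the support function of that set to obtain sharp conditional moment inequalities. Here the missing variable is the agent's expectation. The new difficulty is that the model's restrictions condition on the missing variable itself, so the residual is infinite-dimensional.

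The first contribution is the sharp identified set. It is defined by conditional moment inequalities indexed by convex functions, one for each alternative. In the binary model with a two-valued payoff, they reduce to two explicit inequalities and a range condition.

The second contribution is to determine what the existing inequalities miss. The odds-based and bounding inequalities allow choosers and non-choosers to be explained by different distributions of expectations. The resulting loss can be the difference between point and set identification. Moreover, adding finitely many families of elementary inequalities cannot close the gap.

The third contribution is a set of sharp bounds on counterfactuals, together with a countable system of moment inequalities to which standard inference methods apply.

Section 1.1 discusses related work and Section 1.2 describes the model. Section 2 contains the identification results, Section 3 turns to inference, and Section 4 concludes. All proofs are in the Appendix.

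### 1.1 Literature review

One strand of the literature derives moment inequalities that are robust to expectational error. Pakes, Porter, Ho and Ishii (2015) use revealed preference. DM add a shock of known distribution and obtain *odds-based* and *revealed-preference* inequalities. Porcher, Morales and Fujiwara (2024) treat multinomial logit and introduce *bounding* inequalities; see also Dickstein, Jeon and Morales (2024). These are the closest papers to ours. They deliver outer sets.

A second strand uses Bayes correlated equilibrium to avoid specifying information (Bergemann, Brooks and Morris, 2022; Magnolfi and Roncoroni, 2023; Gualdani and Sinha, 2024). Those models let signals depend on the agent's private shocks. The DM model rules this out, so it calls for a different characterization.

A third strand develops general tools for sharp identification (Beresteanu, Molchanov and Molinari, 2011; Schennach, 2014; Chesher and Rosen, 2017). Our duality argument belongs to this tradition and to that of Strassen (1965). Convex dual variables also appear in the persuasion problem of Dworczak and Martini (2019), and D'Haultfœuille, Gaillac and Maurel (2021) use the convex order to test rational expectations when beliefs are measured. The zero-counting behind our closed form is that of Chebyshev systems (Karlin and Studden, 1966). We claim no novelty for these techniques.

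### 1.2 The model and the existing inequalities

We observe i.i.d. draws of $(D,R,Z)$. The choice is $D\in\{0,\dots,J\}$, the vector $R$ contains variables that may be unknown at the time of choice, and the vector $Z$ contains variables that the agent knows. The realized payoffs of alternatives $1,\dots,J$, net of alternative $0$ and of shocks, are
$$X_\theta=x(R,Z;\theta)\in\mathbb R^J,$$
where $x$ is known and $\theta\in\Theta$. The agent also observes a shock $\nu\in\mathbb R^J$ with a known distribution. With $w_0=\nu_0=0$, let
$$c(w,\nu)=\arg\max_j\,(w_j+\nu_j),\qquad P_j(w)=\Pr(c(w,\nu)=j).$$

**Assumption 1.** The shock has an everywhere positive density, and $E\|X_\theta\|<\infty$ for all $\theta$.

Each $P_j$ is then continuous and positive. We say that $\theta$ *rationalizes* the data if some probability space carries $(D,R,Z)$ with its observed distribution, a shock $\nu$, and a $\sigma$-field $\mathcal J$ such that:

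- (M1) $Z$ is $\mathcal J$-measurable.
- (M2) $\nu$ has the given distribution and is independent of $\mathcal J$.
- (M3) $E[X_\theta\mid\mathcal J,\nu]=E[X_\theta\mid\mathcal J]=:W$.
- (M4) $D=c(W,\nu)$ a.s.

The identified set $\Theta_I$ consists of the parameters that rationalize the data. DM's model is the case with $J=1$, a normal shock, and $X_\theta$ affine in a scalar revenue $R$.

Several results concern the binary model. There we write $F=P_1$, $O=F/(1-F)$ and $p(z)=\Pr(D=1\mid Z=z)$, and take $0<p(Z)<1$, as the model requires.

**Assumption 2.** $J=1$, $F$ is twice continuously differentiable with $F'>0$, and $(F')^{-1/2}$ is strictly convex.

This holds for logit, where $(F')^{-1/2}=2\cosh(x/2)$, and for probit, where it is a multiple of $e^{x^2/4}$. It implies that $O$ and $1/O$ are strictly convex (Lemma 3).

Write $X=X_\theta$. The odds-based inequalities are
$$E[(1-D)O(X)-D\mid Z]\ge0,\qquad E[D/O(X)-(1-D)\mid Z]\ge0.\tag{1.1}$$
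The bounding inequalities replace the odds by tangent lines. Using every tangent, they become
$$E[X\mid D=0,Z]\le F^{-1}(p(Z))\le E[X\mid D=1,Z].\tag{1.2}$$
For probit, DM's revealed-preference inequalities are
$$E\Big[DX+(1-D)\tfrac{F'(X)}{1-F(X)}\,\Big|\,Z\Big]\ge0,\qquad E\Big[D\tfrac{F'(X)}{F(X)}-(1-D)X\,\Big|\,Z\Big]\ge0.\tag{1.3}$$
Let $\Theta_E$ be the set defined by (1.1), (1.2) and, in the probit case, (1.3).

## 2 Identification without knowledge of the information set

### 2.1 Identification of the structural parameters

Let $\mathcal C$ be the set of tuples $\varphi=(\varphi_0,\dots,\varphi_J)$ of convex Lipschitz functions on $\mathbb R^J$ such that
$$\sum_{j=0}^JP_j(w)\varphi_j(w)\ge0\quad\text{for all }w\in\mathbb R^J.\tag{2.1}$$
Let $\mathcal C^\circ$ be the countable subset in which each $\varphi_j$ is a maximum of finitely many affine functions with rational coefficients. Neither set depends on $\theta$ or on the data.

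Let $\mu_z$ be the law of $(D,X_\theta)$ given $Z=z$, and let $\mu_{z,j}=\Pr(D=j,X_\theta\in\cdot\mid Z=z)$. For finite measures with finite first moments, write $\alpha\preceq\beta$ if $\int\varphi\,d\alpha\le\int\varphi\,d\beta$ for every convex Lipschitz $\varphi$. Finally, $P_jG$ denotes the measure with density $P_j$ with respect to $G$.

**Theorem 1 (Identified set).** *Under Assumption 1, the following are equivalent.*

1. *$\theta\in\Theta_I$.*
2. *$E[\varphi_D(X_\theta)\mid Z]\ge0$ a.s. for every $\varphi\in\mathcal C$.*
3. *$E[\varphi_D(X_\theta)\mid Z]\ge0$ a.s. for every $\varphi\in\mathcal C^\circ$.*
4. *For a.e. $z$, there is a probability measure $G_z$ such that $P_jG_z\preceq\mu_{z,j}$ for all $j$.*

Theorem 1 places no restriction on the supports of $R$ and $Z$. It also gives the sharp test of what agents know. The hypothesis that they know $Z$ is compatible with the model exactly when some $\theta$ satisfies these inequalities.

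The convex functions are support functions in the sense of BHZ. Each candidate expectation $w$ produces the residuals $X-w$ and $1\{D=j\}-P_j(w)$. A direction consists of weights $a_j(w)$ and $b_j(w)$ with $\sum_jP_j(w)a_j(w)=0$. The support function in that direction is
$$\sup_w\{a_D(w)+b_D(w)'(X-w)\}.$$
It is convex in $X$, and setting $w=X$ shows that it satisfies (2.1).

**Running Example (Binary choice).** Condition (2.1) reads $\varphi_0+O\varphi_1\ge0$. The inequalities (1.1) use the pairs $(O,-1)$ and $(-1,1/O)$. These are not Lipschitz, and they become vacuous when $X$ has heavy enough tails. The inequalities (1.2) use affine pairs such as $(-\ell,1)$, where $\ell$ is a tangent to $O$. The first inequality in (1.3) uses a convex pair for which the left side of (2.1) is $wF(w)+F'(w)>0$. It therefore never binds on $\Theta_I$, and the same is true of the second. ∎

When the uncertain event is a success or a failure, the identified set has a closed form. Define the slope of the chord of $F$ from $u$ to $F^{-1}(f)$,
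$$k_u(f)=\frac{f-F(u)}{F^{-1}(f)-u},\qquad k_u(F(u))=F'(u).$$

**Theorem 2 (Two-valued payoffs).** *Let Assumptions 1 and 2 hold. Suppose that, given $Z=z$, $X_\theta$ takes the values $u_0<u_1$ with probabilities $1-\rho$ and $\rho\in(0,1)$. Let $\pi_r=\Pr(D=1\mid X_\theta=u_r,Z=z)$ and $\Delta=u_1-u_0$. Then $\theta\in\Theta_I$ if and only if, for a.e. $z$, $\pi_0$ and $\pi_1$ lie in $[F(u_0),F(u_1)]$ and*
$$p-F(u_0)\le\rho\,\Delta\,k_{u_0}(\pi_1),\tag{2.2}$$
$$F(u_1)-p\le(1-\rho)\,\Delta\,k_{u_1}(\pi_0).\tag{2.3}$$

Inequality (2.2) binds when agents either learn of failure for certain or receive no news. Inequality (2.3) binds in the mirror case, where only success can be revealed.

### 2.2 Do the existing inequalities deliver the identified set?

Statement 4 of Theorem 1 requires one distribution of expectations to explain every choice. The next result shows that (1.1) and (1.2) drop precisely this requirement.

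**Theorem 3 (Content of the existing inequalities).** *Under Assumptions 1 and 2, (1.1) and (1.2) hold if and only if, for a.e. $z$, there are probability measures $G^0_z$ and $G^1_z$, possibly different, with $P_dG^d_z\preceq\mu_{z,d}$ for $d=0,1$.*

The difference can decide whether the model is point identified.

**Theorem 4 (Point and set identification).** *Let Assumptions 1 and 2 hold, let $X_\theta=\theta_1+\theta_2R$, and let $\theta^*$ be interior to a compact set $\Theta\subset\mathbb R\times(0,\infty)$.*

*(a) There is a data generating process with true parameter $\theta^*$, binary $R$ and finitely supported $Z$ such that $\Theta_I=\{\theta^*\}$, while $\theta^*$ is an interior point of $\Theta_E$.*

*(b) Suppose that $\theta^*$ is the true parameter and $Z$ has finite support. Suppose also that $E[R\mid\mathcal J]$ is bounded and is nondegenerate given each value of $Z$, and that the law of $R$ given $(\mathcal J,\nu)$ has support unbounded in both directions. Then $\theta^*$ is an interior point of $\Theta_I$.*

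Part (a) shows that the existing inequalities are not sharp, for either logit or probit. Part (b) shows that partial identification is nevertheless a feature of the model itself when agents know more than $Z$ and can err widely.

### 2.3 Would a longer list of inequalities suffice?

Theorem 2 might suggest that a few more formulas would complete (1.1)–(1.3) in general. This is not so.

Fix a compact interval $I$ of length $L>0$ with $L\max_IO'<\min_IO$. Call a law of $(D,X)$ *compatible* if it satisfies the inequalities of Theorem 1. Let $\mathcal F$ be a family of pairs $a=(a_0,a_1)$ of real functions on $I$, not necessarily convex. Call $\mathcal F$ *sharp* if a finitely supported law on $\{0,1\}\times I$ is compatible exactly when $E[a_D(X)]\ge0$ for all $a\in\mathcal F$.

Given points $x_1<\dots<x_K$ in $I$, let $\kappa_{d,k}(a)$ be the slope of the chord of $a_d$ over $[x_k,x_{k+1}]$ minus the slope of its chord over $[x_{k-1},x_k]$.

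**Theorem 5 (No finite list is sharp).** *Let Assumptions 1 and 2 hold.*

*(a) Let $\mathcal F$ be sharp. For every such grid and every $\sigma_2,\dots,\sigma_{K-1}\in\{0,1\}$, some $a\in\mathcal F$ satisfies $\kappa_{\sigma_k,k}(a)<\kappa_{1-\sigma_k,k}(a)$ for all $k=2,\dots,K-1$.*

*(b) No family $\{a(\cdot\,;t):t\in T\}$, with $T\subset\mathbb R^m$, that is definable in an o-minimal expansion of the real field is sharp.*

Part (b) covers every finite list of formulas with finitely many free parameters built from arithmetic operations, $\exp$, $\log$, the normal distribution function, $\max$ and $\min$. The index set in Theorem 1 is thus large by necessity.

### 2.4 Identification of other quantities of interest

Many counterfactuals have the form $E[h(W)]$. The share of alternative $j$ after payoffs are shifted by a subsidy $t$, holding information fixed, corresponds to $h(w)=P_j(w+t)$. With integrable shocks, expected surplus corresponds to $h(w)=E\max_j(w_j+\nu_j)$.

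Define $\mathcal C(h)$ and $\mathcal C^\circ(h)$ as before, with $h(w)$ in place of $0$ on the right side of (2.1). Let
$$B_h(z;\theta)=\inf_{\varphi\in\mathcal C^\circ(h)}E[\varphi_D(X_\theta)\mid Z=z].$$

**Theorem 6 (Identified set for other quantities).** *Let Assumption 1 hold, and let $h$ be continuous with at most linear growth. The identified set for $E[h(W)]$ is*
$$\bigcup_{\theta\in\Theta_I}\big[-E\,B_{-h}(Z;\theta),\ E\,B_h(Z;\theta)\big].$$

### 2.5 Numerical illustration

Take logit shocks, binary $R$, $X_\theta=\theta+4R-2$ and $\theta^*=0$. There are two values of $Z$. At the first, the agent's probability of $R=1$ is $0$ or $1/2$, with equal frequency. At the second, it is $1$ or $1/2$.

At the first value, $\rho=1/4$, $\pi_1=1/2$ and $p\approx0.3096$. To three decimals, (1.1) gives $\theta\in[-1.173,0.693]$ and (1.2) gives $\theta\in[-0.417,0.474]$. The second value gives the mirror images, so $\Theta_E\approx[-0.417,0.417]$.

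For $\theta\le0$, inequality (2.2) at the first value reads
$$(2-\theta)\,\frac{p-F(\theta-2)}{1/2-F(\theta-2)}\le1.$$
Both factors are positive and strictly decreasing, and their product is one at $\theta=0$. This rules out every $\theta<0$. The second value rules out every $\theta>0$ in the same way, so $\Theta_I=\{0\}$.

## 3 Inference without knowledge of the information set

Following Andrews and Shi (2013), we pass to unconditional moments. Let $\mathcal G$ be the indicators of half-open rectangles with rational corners in the space of $Z$. Enumerate $\mathcal C^\circ\times\mathcal G$ as $(\varphi^k,g^k)_{k\ge1}$, and let
$$\Theta_m=\{\theta\in\Theta:E[\varphi^k_D(X_\theta)g^k(Z)]\ge0\text{ for }k=1,\dots,m\}.$$

**Corollary 1.** *Under Assumption 1, the sets $\Theta_m$ decrease to $\Theta_I$.*

As in BHZ, confidence sets can be built by applying the tests of Chernozhukov, Chetverikov and Kato (2019) to these moments, under the regularity conditions of that paper. We prove no new coverage result. Each moment function is Lipschitz in $X_\theta$, so it has a finite variance whenever $X_\theta$ does. By contrast, (1.1) requires exponential moments.

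Theorem 5 does not prevent computation. If $J=1$ and $X_\theta$ takes $K$ values given $z$, it suffices to use piecewise linear pairs with knots at those values and to impose (2.1) between the smallest and the largest. Finding a violated inequality is then a convex program in $2K$ variables.

## 4 Conclusions

This paper characterizes what choices and realized payoffs reveal when the researcher observes only part of the agent's information. The identified set is given by moment inequalities indexed by convex functions. The inequalities in current use can miss point identification, and no finitely parametrized elementary list can replace the full family.

Sharpness refers to the single-agent model (M1)–(M4). If the shock were assumed fully independent of $(R,\mathcal J)$, the inequalities would remain valid but might not be sharp, except for two-valued payoffs, where the construction in Theorem 2 already allows such independence. We leave that model, and games, for future work.

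## Appendix

Let $\mu$ be a law of $(D,X)$ with a finite first moment. A *completion* of $\mu$ is a law $\lambda$ of $(D,X,W)$ with marginal $\mu$ such that
$$\Pr(D=j\mid W)=P_j(W)\ \text{ for all }j,\qquad E[X\mid D,W]=W.\tag{A.1}$$
Let $\Lambda(\mu)$ be the set of completions. By Lemma 2 with $h=0$, $\mu$ is compatible if and only if $\Lambda(\mu)\neq\emptyset$.

### A.1 Proofs of theorems

**Proof of Theorem 1.** Assume statement 1. By Lemma 1, the law of $(D,X_\theta,W)$ given $Z=z$ is a completion of $\mu_z$ for a.e. $z$. Let $G_z$ be its $W$-marginal. For convex Lipschitz $\varphi$, Jensen's inequality and (A.1) give
$$\int\varphi\,d\mu_{z,j}\ge E[1\{D=j\}\varphi(W)\mid Z=z]=\int\varphi P_j\,dG_z.$$
This is statement 4.

Statement 4 gives $E[\varphi_D(X_\theta)\mid Z=z]\ge\int\sum_jP_j\varphi_j\,dG_z\ge0$ for $\varphi\in\mathcal C$. This is statement 2, which contains statement 3.

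Under statement 3, the countably many inequalities hold simultaneously for a.e. $z$. Lemma 2 with $h=0$ gives $\Lambda(\mu_z)\ne\emptyset$ for those $z$, and Lemma 1 gives statement 1. ∎

**Proof of Theorem 2.** Fix $z$ and let $q(w)=(w-u_0)/\Delta$. In any completion, $W\in[u_0,u_1]$ and $\Pr(X=u_1\mid D,W)=q(W)$. Hence $D$ and $X$ are independent given $W$. It follows that a completion exists if and only if $v=(\rho,p,\rho\pi_1)$ lies in the compact set
$$M=\operatorname{conv}\{(q(w),F(w),q(w)F(w)):w\in[u_0,u_1]\}.$$

*Part 1: necessity.* We have $\pi_r=E[F(W)\mid X=u_r]\in[F(u_0),F(u_1)]$. By Lemma 3(a) and Jensen's inequality,
$$p-F(u_0)=E[(W-u_0)k_{u_0}(F(W))]=\rho\Delta\,E[k_{u_0}(F(W))\mid X=u_1]\le\rho\Delta\,k_{u_0}(\pi_1).$$
Equality holds exactly when $W$ takes at most one value other than $u_0$. The same argument gives (2.3), with equality exactly when $W$ takes at most one value other than $u_1$.

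*Part 2: sufficiency.* The vectors $v$ with $0<\rho<1$ that satisfy the range condition form a convex set. On this set, the slacks in (2.2) and (2.3) are concave in $v$, because each is the perspective of a concave function plus an affine function.

Let $v^\circ$ be generated by a uniform $W$. Both slacks are positive at $v^\circ$. Suppose that $v$ satisfies the conditions of the theorem but $v\notin M$. Then the segment from $v^\circ$ to $v$ meets the boundary of $M$ at a point $\bar v\ne v$, and both slacks are positive at $\bar v$ by concavity.

A supporting hyperplane at $\bar v$ yields affine functions $\alpha,\beta$, not both zero, such that $\alpha+\beta F\ge0$ on $[u_0,u_1]$. This function vanishes on the support of any distribution of $W$ that generates $\bar v$. By Lemma 3(b), that support lies in $\{u_0,w\}$ or $\{w,u_1\}$ for some $w$. By Part 1, one slack is then zero, a contradiction. ∎

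**Proof of Theorem 3.** Fix $z$ and consider $d=0$. Let $N$ be the law of $X$ given $D=0$, with mean $m_0$. Writing $P_0G^0=(1-p)Q$, we have $G^0=(1-p)(1+O)Q$. So the required $G^0$ exists if and only if some $Q\preceq N$ has $\int O\,dQ=p/(1-p)$.

The finite values of $\int O\,dQ$ over $Q\preceq N$ form an interval, because such measures can be mixed. By convexity of $O$, this interval lies between $O(m_0)$ and $\int O\,dN$. It contains $O(m_0)$, and it contains $\int O\,dN$ if that is finite. Otherwise it is unbounded, as one sees by pooling the part of $N$ above $t$ at its mean and letting $t\to\infty$.

Hence $G^0$ exists if and only if $O(m_0)\le p/(1-p)\le\int O\,dN$. These are the first inequalities in (1.2) and (1.1). The case $d=1$ is symmetric. ∎

**Proof of Theorem 4.** *Part (a).* Use the coordinates $u_0=\theta_1$ and $u_1=\theta_1+\theta_2$. We call each value of $Z$ a cell, and draw $\nu$ independently of everything else. For $0<\rho<q<1$, a *bad-news cell* is one in which the agent's probability of $R=1$ equals $q$ with frequency $\rho/q$, and equals $0$ otherwise. A *good-news cell* is its mirror image.

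In a bad-news cell, let $w=u_0^*+q\Delta^*$ and $A=F(w)-F(u_0^*)>0$. Then $\pi_1=F(w)$ and $p=F(u_0^*)+\rho A/q$. Near $\theta^*$, inequality (2.2) is $g\ge0$, where
$$g(u_0,u_1)=\rho(u_1-u_0)(\pi_1-F(u_0))-(p-F(u_0))(w-u_0).$$
At $\theta^*$ we have $g=0$ and
$$\partial_{u_0}g=\rho A(1/q-1)+\Delta^*F'(u_0^*)(q-\rho)>0,\qquad\partial_{u_1}g=\rho A>0.$$
The ratio $\partial_{u_0}g/\partial_{u_1}g$ tends to $0$ as $\rho,q\to1$, and to $\infty$ as $\rho\to0$ with $q$ fixed. By reflection, (2.3) binds in a good-news cell, with a gradient whose entries are both negative.

Take one good-news cell, and two bad-news cells whose ratios lie on either side of its ratio. The negative of the good-news gradient is a strictly positive combination of the other two gradients, which are linearly independent. So no nonzero direction has a nonnegative inner product with all three. Hence $\theta^*$ has an open neighborhood $U$ in which it is the only point satisfying the three inequalities.

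Now let $\theta\in\Theta\setminus U$, and choose $q\in(0,1)$ with $\theta_1+\theta_2q\neq\theta_1^*+\theta_2^*q$. As $\rho\uparrow q$ in a bad-news cell, the outer terms of (1.2) tend to $\theta_1+\theta_2q$ and the middle term tends to $\theta_1^*+\theta_2^*q$. Some such cell therefore excludes a neighborhood of $\theta$. By compactness, finitely many cells exclude all of $\Theta\setminus U$. Giving positive probability to all the selected cells yields $\Theta_I=\{\theta^*\}$.

In every cell and for each $d$, $W$ is nondegenerate given $D=d$, and $X\ne W$ with positive probability given $D=d$. Strict convexity of $O$ gives, at $\theta^*$,
$$O(E[X\mid D=0])<E[O(W)\mid D=0]=\frac p{1-p}<E[O(X)\mid D=0].$$
The same holds for $1/O$ and $D=1$. Thus (1.1) and (1.2) are strict at $\theta^*$, and so is (1.3) by the Running Example. There are finitely many cells and all terms are continuous in $\theta$, so $\theta^*$ is interior to $\Theta_E$.

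*Part (b).* Fix $z$. Let $G$ be the law of $E[R\mid\mathcal J]$, and let $I'$ be a compact interval with the support of $G$ in its interior. Put
$$F_\theta(r)=F(\theta_1+\theta_2r),\qquad\gamma_\theta(r)=(r,F_\theta(r),rF_\theta(r)).$$
Then $v=E[(R,D,DR)\mid z]=\int\gamma_{\theta^*}dG$. Since $G$ has two support points in the interior of $I'$, Lemma 3(b) shows that $v$ is interior to $\operatorname{conv}\gamma_{\theta^*}(I')$. By uniform continuity, a fixed ball around $v$ lies in $\operatorname{conv}\gamma_\theta(I')$ for all $\theta$ near $\theta^*$.

Fix $\varepsilon\in(0,1)$, and let $e_\theta=v-\int\gamma_\theta\,dG$, which tends to $0$ as $\theta\to\theta^*$. For $\theta$ close enough, some law $G'$ on $I'$ has $\int\gamma_\theta\,dG'=v+(1-\varepsilon)e_\theta/\varepsilon$. Then $G_\theta=(1-\varepsilon)G+\varepsilon G'$ satisfies $\int\gamma_\theta\,dG_\theta=v$. So $F_\theta G_\theta$ has the same mass and mean as $\Pr(D=1,R\in\cdot\mid z)$.

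The support condition on $R$ gives
$$\int(t-r)_+F_{\theta^*}(r)\,dG(r)<E[D(t-R)_+\mid z]$$
for all $t$, with a slack that is bounded away from zero on $I'$. For small $\varepsilon$ and $\theta$ near $\theta^*$, the inequality therefore holds on $I'$ with $F_\theta G_\theta$ in place of $F_{\theta^*}G$. Outside $I'$, its weak form follows from the equality of mass and mean.

These comparisons characterize $\preceq$ on the line. The same argument applies to $D=0$, and $\preceq$ is preserved by affine maps. Statement 4 of Theorem 1 thus holds near $\theta^*$ for each of the finitely many $z$. ∎

**Proof of Theorem 5.** *Part (a).* Let $K\ge3$, and identify a pair with its $2K$ values on the grid. Let $\mathcal N$ be the closed cone of pairs with a nonnegative mean under every compatible law on the grid. It contains $\mathcal F$.

For a piecewise linear pair $\varphi$ with knots on the grid, write $\psi=\varphi_0+O\varphi_1$. If $\varphi$ is convex and $\psi\ge0$ on $[x_1,x_K]$, then $\varphi\in\mathcal N$ by Jensen's inequality. Conversely, let $a\in\mathcal N$ and let $\check a_d$ be the lower convex envelope of the grid values of $a_d$. Then $\check a_0+O\check a_1\ge0$ on $[x_1,x_K]$. To see this, take $W$ constant and let $X$ given $D=d$ attain the envelope.

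*Step 1: a valid pair with pattern $\sigma$.* Write $O_k=O(x_k)$, and set $\varphi_1(x_k)=-y_k$ and $\varphi_0(x_k)=O_ky_k$. Start from $y_1=0$ and $y_2=1$, and define $y_{k+1}$ by $\kappa_{\sigma_k,k}(\varphi)=0$. We show by induction that $y_{k+1}>y_k$ and $\kappa_{1-\sigma_k,k}(\varphi)>0$.

If $\sigma_k=1$, linear extrapolation gives $y_{k+1}>y_k$. If $\sigma_k=0$, note that $\varphi_0$ is convex up to $x_k$ and vanishes at $x_1$. Its last slope is therefore at least $\varphi_0(x_k)/L$. By the choice of $I$,
$$\frac{\varphi_0(x_{k+1})}{\varphi_0(x_k)}\ge1+\frac{x_{k+1}-x_k}L>\frac{O_{k+1}}{O_k},$$
and again $y_{k+1}>y_k$. Since $O$ is increasing and convex,
$$\kappa_{0,k}+O_k\kappa_{1,k}=\frac{O_{k+1}-O_k}{x_{k+1}-x_k}\,y_{k+1}-\frac{O_k-O_{k-1}}{x_k-x_{k-1}}\,y_{k-1}>0.$$
This completes the induction.

Between grid points, $\psi''=2O'\varphi_1'+O''\varphi_1\le0$. At grid points, $\psi=0$. Hence $\psi\ge0$ and $\varphi\in\mathcal N$.

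*Step 2: a law at which it binds.* Draw $W$ uniformly from the grid, and let $D=1$ with probability $F(W)$. Set $X=W$, with one exception. When $W=x_k$ with $1<k<K$ and $D=\sigma_k$, move $X$ with probability $1/2$ to $\{x_{k-1},x_{k+1}\}$, preserving its mean.

The resulting law $\mu^\sigma$ is compatible and has full support on the product of $\{0,1\}$ and the grid. The mean of a pair under $\mu^\sigma$ is a combination, with strictly positive weights, of the numbers $\psi(x_k)$ and $\kappa_{\sigma_k,k}$. For the pair in Step 1, this mean is zero.

*Step 3: conclusion.* Let $\mu_n$ put weight $1-1/n$ on $\mu^\sigma$ and weight $1/n$ on the point $(1,x_2)$. The pair in Step 1 has mean $-1/n$ under $\mu_n$, so $\mu_n$ is not compatible. Some $a^n\in\mathcal F$ therefore has a negative mean under $\mu_n$.

Scale the $a^n$ to unit norm and pass to a subsequence with limit $a\in\mathcal N$. Under $\mu^\sigma$,
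$$0\le E[\check a_D(X)]\le E[a_D(X)]\le0.$$
Hence $a=\check a$ on the grid, $\psi(x_k)=0$ for all $k$, and $\kappa_{\sigma_k,k}(a)=0$ for $1<k<K$.

Suppose that $\kappa_{1-\sigma_k,k}(a)=0$ for some $k$. Then both components of $\check a$ are affine on $[x_{k-1},x_{k+1}]$. The nonnegative function $(1-F)\psi$ vanishes at both endpoints and at $x_k$, so Lemma 3(b) forces $a=0$ at these three points. The equations $\kappa_{\sigma_i,i}(a)=0$ and $\psi(x_i)=0$ carry this zero to every grid point, contradicting $\|a\|=1$.

Thus $\kappa_{1-\sigma_k,k}(a)>0=\kappa_{\sigma_k,k}(a)$ for all $k$, and $a^n$ has the required property for large $n$.

*Part (b).* For $t\in T$, let $S_t$ be the set of increasing triples in $I$ on which the change in chord slope of $a_0(\cdot\,;t)$ is smaller than that of $a_1(\cdot\,;t)$. The sets $S_t$ form a definable family. In an o-minimal structure, every definable family has finite Vapnik–Chervonenkis dimension (Laskowski, 1992). If the family were sharp, part (a) would show that it shatters $K-2$ triples for every $K$, a contradiction.

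The remark after the theorem follows because the real field expanded by all Pfaffian functions defined on the whole space, which include $\exp$ and the normal distribution function, is o-minimal (Wilkie, 1999). ∎

**Proof of Theorem 6.** Fix $\theta\in\Theta_I$. By Lemmas 1 and 2, every rationalization satisfies
$$-B_{-h}(Z;\theta)\le E[h(W)\mid Z]\le B_h(Z;\theta)\quad\text{a.s.}$$
By Lemma 1(c), each bound is attained by a measurable family of completions. Mixtures of the two families attain every intermediate value of $E[h(W)]$, and Lemma 1(b) turns each mixture into a rationalization. The bounds are integrable because $E\|W\|\le E\|X_\theta\|$. ∎

**Proof of Corollary 1.** Finite unions of the rectangles form a ring that generates the Borel sets. An integrable function of $Z$ with a nonnegative integral over each rectangle is therefore nonnegative a.s. Apply Theorem 1. ∎

### A.2 Auxiliary results

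**Lemma 1.** *Let Assumption 1 hold.*

*(a) In any rationalization, the law of $(D,X_\theta,W)$ given $Z=z$ belongs to $\Lambda(\mu_z)$ for a.e. $z$.*

*(b) Every measurable family $\lambda_z\in\Lambda(\mu_z)$ arises from a rationalization.*

*(c) If $\Lambda(\mu_z)\ne\emptyset$ for a.e. $z$, such a family exists. It can be chosen to maximize $E_{\lambda_z}h(W)$, for any $h$ as in Theorem 6.*

*Proof.* (a) By (M2) and (M4), $\Pr(D=j\mid\mathcal J)=P_j(W)$. By (M3), $E[X_\theta\mid D,W,Z]=W$, because $(D,W,Z)$ is determined by $(\mathcal J,\nu)$. Now condition on $Z$, using (M1).

(b) Given $(D,R,Z)$, draw $W$ from its conditional law under $\lambda_Z$ given $(D,X_\theta)$. Then, given $(D,R,Z,W)$, draw $\nu$ from the shock distribution conditioned on the event $c(W,\nu)=D$. Let $\mathcal J=\sigma(W,Z)$. Conditions (M1) and (M4) hold by construction.

Since $\Pr(D=j\mid W,Z)=P_j(W)$, averaging over $D$ shows that $\nu$ has the given distribution conditional on $\mathcal J$. This is (M2). Also, $D$ is a function of $(W,\nu)$, and $\nu$ is independent of $X_\theta$ given $(D,W,Z)$. Hence $E[X_\theta\mid\mathcal J,\nu]=E[X_\theta\mid D,W,Z]=W$, which gives (M3).

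(c) Give laws with finite first moments the 1-Wasserstein topology, which is Polish. By the proof of Lemma 2, the set of $(\mu,\lambda)$ with $\lambda\in\Lambda(\mu)$ is closed. By Lemma 2, the maximal value of $E_\lambda h(W)$ is a countable infimum of continuous functions of $\mu$, and so is Borel. The optimal pairs $(\mu,\lambda)$ thus form a Borel set.

By the Jankov–von Neumann theorem (Kechris, 1995, Theorem 18.1), a Borel subset of a product of Polish spaces has a universally measurable selection on its projection. Compose this selection with $z\mapsto\mu_z$ and modify it on a null set. ∎

**Lemma 2.** *Let Assumption 1 hold, and let $h$ be continuous with at most linear growth. With $\max\emptyset=-\infty$,*
$$\max_{\lambda\in\Lambda(\mu)}E_\lambda h(W)=\inf_{\varphi\in\mathcal C(h)}E_\mu\varphi_D(X)=\inf_{\varphi\in\mathcal C^\circ(h)}E_\mu\varphi_D(X).$$

*Proof.* *Step 1: weak duality.* For $\lambda\in\Lambda(\mu)$ and $\varphi\in\mathcal C(h)$, (A.1) and Jensen's inequality give
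$$E_\mu\varphi_D(X)\ge E_\lambda\sum_jP_j(W)\varphi_j(W)\ge E_\lambda h(W).$$

*Step 2: closedness.* Pair signed measures having finite first moments with continuous functions of at most linear growth. The probability measures form a closed set in the resulting weak topology, and on that set it is the 1-Wasserstein topology. Let
$$\mathcal K=\{(\mu,t):t\le E_\lambda h(W)\text{ for some }\lambda\in\Lambda(\mu)\}.$$
Condition (A.1) says that, for all $j$ and all bounded continuous $g$,
$$E[g(W)(1\{D=j\}-P_j(W))]=0,\qquad E[g(W)1\{D=j\}(X-W)]=0.\tag{A.2}$$
These equations are linear in $\lambda$, so $\mathcal K$ is convex.

Suppose that $\mu_n\to\mu$ and $\lambda_n\in\Lambda(\mu_n)$. Then $\|X\|$ is uniformly integrable along the sequence. So is $\|W\|$, because $E(\|W\|-M)_+\le E(\|X\|-M)_+$ for every $M$. A subsequence of $\lambda_n$ therefore converges in the 1-Wasserstein topology, and (A.2) passes to the limit. Hence $\mathcal K$ is closed and $\Lambda(\mu)$ is compact.

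*Step 3: separation.* Let $(\mu,t)\notin\mathcal K$. By the Hahn–Banach theorem, there are continuous functions $a_j$ of at most linear growth and a number $b$ such that
$$E_\mu a_D(X)-bt<0\le E_{\mu'}a_D(X)-bt'\quad\text{for all }(\mu',t')\in\mathcal K.$$
The separating constant has been absorbed in the $a_j$. Letting $t'\to-\infty$ shows that $b\ge0$.

Fix $w$ and finitely supported laws $N_0,\dots,N_J$, each with mean $w$. Set $W=w$, draw $D$ with probabilities $P_j(w)$, and draw $X$ from $N_D$. This is a completion, so
$$\sum_jP_j(w)\int a_j\,dN_j\ge b\,h(w).$$
Let $\varphi_j(w)$ be the infimum of $\int a_j\,dN_j$ over such laws. Then $\varphi_j$ is convex and $\varphi_j\le a_j$. It is finite because every $P_j(w)$ is positive. A finite convex function with a linear upper bound is Lipschitz. Thus
$$\varphi\in\mathcal C(bh),\qquad E_\mu\varphi_D(X)<bt.$$

Suppose that $\Lambda(\mu)\ne\emptyset$ and that $t$ exceeds the maximum. Step 1 rules out $b=0$. So $\varphi/b\in\mathcal C(h)$ has mean less than $t$, which proves the first equality.

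Suppose instead that $\Lambda(\mu)=\emptyset$. Applying the argument with $h=0$ and $t=0$ gives an element of $\mathcal C$ with a negative mean. The set $\mathcal C(h)$ contains the tuple with all components equal to $M(1+\|x\|)$, for large $M$. Adding multiples of the former to the latter shows that the infimum is $-\infty$.

*Step 4: countability.* Let $f$ be convex, with subgradients bounded in the sup norm by an integer $M$. Enumerate $\mathbb Q^J$ as $(x_i)$, choose rationals $y_{i,n}\in[f(x_i),f(x_i)+1/n]$, and define
$$f^n(x)=\max\{\alpha+\beta'x:\ \|\beta\|_\infty\le M,\ \alpha+\beta'x_i\le y_{i,n}\text{ for }i\le n\}.$$
The maximum is attained at one of finitely many rational vertices. The tangent planes of $f$ are feasible, so $f^n\ge f$. Also, $f^n(x)\le y_{i,n}+M\|x-x_i\|_1$ for each $i\le n$. Hence $f^n\to f$ pointwise, under a common linear bound. Applying this to each $\varphi_j$ and using dominated convergence proves the second equality. ∎

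**Lemma 3.** *Let Assumption 2 hold.*

*(a) For every $u$, $k_u$ is continuously differentiable and strictly concave on $(0,1)$.*

*(b) Let $\alpha,\beta$ be affine functions, not both zero, with $\alpha+\beta F\ge0$ on a compact interval. Then $\alpha+\beta F$ has at most one interior zero. If it has one, it does not vanish at both endpoints.*

*(c) $O''>0$ and $(1/O)''>0$.*

*Proof.* Let $y=(F')^{-1/2}$.

(a) The formula $k_u(F(x))=\int_0^1F'(u+t(x-u))\,dt$ gives continuous differentiability. For $x\ne u$, put $s=x-u$, $A=F(x)-F(u)$ and $\ell=y(x)-sy'(x)$. Direct calculation gives
$$k_u'(F(x))=\frac1s-\frac{A\,y(x)^2}{s^2},\qquad\frac d{dx}k_u'(F(x))=-\frac2{s^3}\big[s-A\,y(x)\,\ell\big].$$
It suffices to show that the bracket has the sign of $s$. This is clear if $\ell\le0$, since $A$ has the sign of $s$. If $\ell>0$, the tangent to $y$ at $x$ is positive between $u$ and $x$ and lies below $y$, strictly except at $x$. Therefore
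$$|A|=\Big|\int_u^xy^{-2}\Big|<\frac{|s|}{\ell\,y(x)},$$
which gives the claim.

(b) If $\alpha+\beta F$ vanishes at $u$, then
$$\alpha(x)+\beta(x)F(x)=(x-u)\,H(F(x)),\qquad H(f)=\alpha'+\beta'f+\beta(u)k_u(f).$$
By (a), $H$ is strictly concave, strictly convex, or a nonzero affine function. So a zero of $H$ at which $H'=0$ must be its only zero.

Let $w$ be an interior zero of $\alpha+\beta F$. It is also a critical point, so $H$ and $H'$ vanish at $F(w)$ whenever $u\ne w$. If there were a second interior zero, taking it as $u$ would give $H(F(u))=0$. If both endpoints were zeros, taking one as $u$ would make $H$ vanish at the image of the other. Both cases are contradictions.

(c) We have $O''=2y^{-4}[1-(1-F)yy']/(1-F)^3$. This is positive where $y'\le0$. Where $y'>0$, the tangent bound gives $1-F(x)=\int_x^\infty y^{-2}<1/(y(x)y'(x))$. Replacing $F(x)$ by $1-F(-x)$ gives the claim for $1/O$. ∎
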